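\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,float}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}

\title{Galois orbits of modular tensor categories: short proofs}
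\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the classification, due to Plavnik, Schopieray, Yu and Zhang, of modular tensor categories with two Galois orbits and a nontrivial grading. One $2$-adic matrix identity and the character table of $\SL(2,\FF_p)$ replace the tables of representations of $\SL(2,\ZZ/N\ZZ)$, the Picard groups, and the classification of transitive categories used in the original argument. We also deduce their criterion for a fusion subcategory to be Galois closed directly from the Verlinde formula.
\end{abstract}

\section{Introduction}

A modular tensor category carries a great deal of arithmetic. Its simple objects index the characters of its Grothendieck ring, so the absolute Galois group permutes them \cite{CG}, and one can try to sort these categories by the number of orbits. Results in this direction have relied on the full list of irreducible representations of the groups $\SL(2,\ZZ/N\ZZ)$. Our purpose is to show that much less is needed.

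The categories with one orbit, called transitive, were classified by Ng, Wang and Zhang \cite{NWZ}. Plavnik, Schopieray, Yu and Zhang \cite{PSYZ} took the next step. They showed that a fusion subcategory is closed under the Galois action exactly when its centralizer is integral, a criterion on which the recent papers \cite{JF,Sch} build. They also characterized the products of a pointed and a transitive category. Their work culminates in the following classification \cite[Corollary 5.2.5]{PSYZ}, which is our Theorem \ref{main}. The modular tensor categories with two Galois orbits and a nontrivial invertible object (equivalently, a nontrivial universal grading) are exactly the products $\cD\boxtimes\cT$ in which $\cT$ is transitive and
\begin{itemize}
\item[-] $\cD$ is pointed, and its dimension is a prime not dividing the conductor of $\cT$; or
\item[-] $\cD$ is an Ising category.
\end{itemize}

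The difficulty lies in the case of an invertible object $g$ of order $2$ which is Galois conjugate to the unit. In \cite{PSYZ} this case is split in two. When $g$ generates a Tannakian subcategory, the authors pass to local modules, identify the result using \cite{NWZ}, and appeal to the triviality of certain Picard groups. When $g$ generates $\mathrm{sVec}$, they use eight tables of eigenvalues, computed from the Nobs--Wolfart classification \cite{NW}, to reconstruct the $S$-matrix.

We treat both cases at once, by counting the simple objects whose twist has $2$-power order. These objects span a representation of $\SL(2,\ZZ_2)$. It has a subspace with two eigenbases, one for an upper and one for a lower unipotent matrix, and the Galois group permutes each basis transitively. A single matrix identity forces such a space to be a line (Lemma \ref{two}). Only the objects $\one$, $g$, $Y$ and $g\otimes Y$ then remain, and the orthogonality of two rows of a block of $S$ gives $\dim(Y)^2=2$. So $Y$ generates an Ising factor. The same lemma supplies what we need to know about transitive categories, so their classification is not used. Beyond basic facts on modular data and centralizers, we cite only the congruence and Galois symmetry theorems \cite{NS,DLN}, which \cite{PSYZ} also uses, and the character table of $\SL(2,\FF_p)$.

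We reprove the two general results as well. For the criterion on Galois closure (Theorem \ref{closed}), one application of the Verlinde formula replaces the passage to a Drinfeld center. The characterization of pointed times transitive categories (Theorem \ref{pseudo}) was already short, and we only condense its proof. We do not discuss the separate reduction in \cite[Section 5.3]{PSYZ} for categories without nontrivial invertible objects.

Several ingredients come from earlier work. The use of square Galois orbits of twists, prime by prime, is from \cite{NWZ,PSYZ}. The statements of Lemma \ref{odd} and Proposition \ref{trans} are contained in \cite{NWZ}, although we prove them differently. Lemma \ref{prime} follows \cite[Section 5.1]{PSYZ}. The splitting of the modular representation into sectors by an invertible object of order $2$ is familiar from fermionic modular categories \cite{16fold,BRWZ}, and in \cite[Section 4]{MSY} it is combined with the separation of the prime $2$ for a different problem. We have not seen Lemma \ref{two}, or the resulting proof of Proposition \ref{ising}, elsewhere.

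Section \ref{sec:prelim} states the results we cite, and Section \ref{sec:ex} gives three examples. The general theorems are proved in Section \ref{sec:gen} and the classification in Section \ref{sec:two}. Figure \ref{fig} collects the main notation.

\begin{figure}[H]
\centering
\begin{tabular}{|c|l|}
\hline Notation & Meaning \\\hline\hline
$\cO(\cC)$, $\cO_X$ & the simple objects of $\cC$; the Galois orbit of $X$ \\\hline
$d_X$, $\theta_X$, $\varphi_X$ & the dimension, twist and character attached to $X$ \\\hline
$\cC_\pt$, $C_\cC(\cD)$ & the maximal pointed subcategory; the centralizer of $\cD$ \\\hline
$\zeta_n$, $\ZZ_2$ & $\exp(2\pi i/n)$; the ring of $2$-adic integers \\\hline
$S_2,T_2$ and $S_o,T_o$ & the $2$-parts and odd parts of the modular data (Section \ref{sec:rep}) \\\hline
\end{tabular}
\caption{Notation}\label{fig}
\end{figure}

\section{Preliminaries}\label{sec:prelim}

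Throughout, $\cC$ is a modular tensor category over $\CC$. We assume neither pseudounitarity nor positivity of dimensions. Facts stated without a reference can be found in \cite[Chapter 8]{EGNO}.

\subsection{Modular data}

The \emph{conductor} of $\cC$ is the least common multiple of the orders of the twists $\theta_X$. Let $V$ be the Hilbert space with orthonormal basis $e_X$, $X\in\cO(\cC)$. Let $S$ be the normalized $S$-matrix. Let $T$ be the diagonal matrix with entries $T_X=\gamma^{-1}\theta_X$, where $\gamma$ is a cube root of the multiplicative central charge. Then $S$ is symmetric and unitary, $S_{X^*,Y}=\overline{S_{X,Y}}$, $S^2e_X=e_{X^*}$, and $S_{\one,X}=d_X/\sqrt{\dim(\cC)}$ is real and nonzero.

The functions $\varphi_Y(X)=S_{X,Y}/S_{\one,Y}$, $Y\in\cO(\cC)$, are the distinct characters of the Grothendieck ring. In particular $\varphi_\one=\dim$, and $\varphi_F=\FPdim$ for a unique simple object, which we always denote by $F$. The columns of $S$ are unit vectors, so
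\begin{equation}\label{eq:norm}
\sum_X|\varphi_Y(X)|^2=\frac{\dim(\cC)}{d_Y^2}
\qquad\text{and}\qquad
|S_{X,F}|^2=\frac{\FPdim(X)^2}{\FPdim(\cC)}.
\end{equation}
The Verlinde formula reads $N_{X,X'}^{X''}=\sum_YS_{X,Y}S_{X',Y}\overline{\varphi_Y(X'')}$.

\subsection{Galois action}

For $\sigma\in\Gal(\overline{\QQ}/\QQ)$, the permutation $\hat\sigma$ of $\cO(\cC)$ is defined by $\sigma\circ\varphi_Y=\varphi_{\hat\sigma(Y)}$. On a Deligne product it acts factor by factor. If $n$ is the conductor, all $\varphi_Y$ take values in $\ZZ[\zeta_n]$ \cite[Proposition 5.7]{NS}. So $\hat\sigma$ depends only on the element $a\in\widehat{\ZZ}^\times$ such that $\sigma$ raises roots of unity to the power $a$, and we write $\sigma=\sigma_a$.

Every conjugate of the character $\dim$ is real. Since $\varphi_{X^*}=\overline{\varphi_X}$, the objects of $\cO_\one$ are self-dual. Also, $\sigma(d_X)$ is a nonzero real eigenvalue of the fusion matrix of $X$, so
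\begin{equation}\label{eq:ineq}
0<\sigma(d_X)^2\leq\FPdim(X)^2.
\end{equation}

\subsection{Centralizers}

Simple objects $X$ and $Y$ centralize each other if and only if $\varphi_Y(X)=d_X$. If $\cD\subset\cC$ is a fusion subcategory and $\cE=C_\cC(\cD)$, then $C_\cC(\cE)=\cD$ and $\FPdim(\cD)\FPdim(\cE)=\FPdim(\cC)$. If moreover $\cD\cap\cE$ is trivial, then $\cD$ and $\cE$ are modular and $\cC\simeq\cD\boxtimes\cE$ as modular tensor categories (\cite{Mu}, \cite[Theorems 3.10, 3.13, 3.14]{DGNO}). It follows that
\begin{equation}\label{eq:member}
\cO(\cD)=\{Y\in\cO(\cC):\varphi_Y(X)=d_X\text{ for all }X\in\cO(\cE)\}.
\end{equation}

If $g\otimes g\cong\one$, then $d_g=\pm1$, and the double braiding of $g$ with a simple object $X$ is a sign $\epsilon(X)$. It satisfies
\begin{equation}\label{eq:eps}
\varphi_X(g)=d_g\,\epsilon(X)
\qquad\text{and}\qquad
\theta_{g\otimes X}=\theta_g\,\epsilon(X)\,\theta_X.
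\end{equation}

\subsection{The representation of $\SL(2,\ZZ/N\ZZ)$}\label{sec:rep}

Put
\[
\fs=\begin{bmatrix}0&-1\\1&0\end{bmatrix},\quad
u(x)=\begin{bmatrix}1&x\\0&1\end{bmatrix},\quad
\ell(x)=\begin{bmatrix}1&0\\x&1\end{bmatrix},\quad
h(a)=\begin{bmatrix}a&0\\0&a^{-1}\end{bmatrix},
\]
and $\ft=u(1)$. Conjugation by $\fs$ sends $u(x)$ to $\ell(-x)$ and $h(a)$ to $h(a^{-1})$, while conjugation by $h(a)$ sends $u(x)$ to $u(a^2x)$. The assignment $\fs\mapsto S$, $\ft\mapsto T$ is a unitary representation $\rho$ of $\SL(2,\ZZ)$ on $V$.

\begin{theorem}[{\cite[Theorem II]{DLN}}]\label{dln}
The representation $\rho$ factors through $\SL(2,\ZZ/N\ZZ)$, where $N$ is the order of $T$. For all $a\in\widehat{\ZZ}^\times$ and $X\in\cO(\cC)$,
\[
\rho(h(a))\,e_{\hat\sigma_a(X)}=\pm e_X
\qquad\text{and}\qquad
T_{\hat\sigma_a(X)}=T_X^{a^2}.
\]
\end{theorem}

In \cite{DLN} the matrix $h(a)$ appears as the word $\ft^a\fs\ft^b\fs\ft^a\fs^{-1}$, with $ab\equiv1\pmod N$. We call $\{\omega^{a^2}:a\in\widehat{\ZZ}^\times\}$ the \emph{square orbit} of a root of unity $\omega$.

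Let $m$ be the odd part of $N$. By the Chinese remainder theorem, $\rho$ is the product of two commuting unitary representations, $\rho_2$ of $\SL(2,\ZZ_2)$ and $\rho_o$ of $\SL(2,\ZZ/m\ZZ)$. Accordingly $S=S_2S_o$ and $T=T_2T_o$. Here $T_2$ and $T_o$ are powers of $T$, of $2$-power order and odd order respectively. For $a\in\ZZ_2^\times$ we put $H_a=\rho_2(h(a))$. By Theorem \ref{dln}, $H_a$ is a signed permutation matrix which preserves each Galois orbit.

\section{Examples}\label{sec:ex}

Galois orbits of simple objects are Galois orbits of characters, so they can be counted from the fusion rules.

\begin{example}[Pointed categories]\label{ex:pt}
If $\cD$ is pointed of prime dimension $p$, its Grothendieck ring is the group ring of $\ZZ/p\ZZ$. The characters take values in $\QQ(\zeta_p)$, and $\sigma_a$ raises each of them to the power $a$. There are two orbits.
\end{example}

\begin{example}[Ising categories]\label{ex:ising}
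An Ising category has simple objects $\one,g,Y$ with $g\otimes g\cong\one$, $g\otimes Y\cong Y$ and $Y\otimes Y\cong\one\oplus g$. The characters send $(g,Y)$ to $(1,\pm\sqrt2)$ and $(-1,0)$. They take values in $\QQ(\zeta_8)$ and form two orbits.
\end{example}

\begin{example}
In $\cC(\mathfrak{sl}_2,6)$, label the simple objects $1,\ldots,7$ by the dimensions of the corresponding $\mathfrak{sl}_2$-modules. The orbits are $\{1,3,5,7\}$, $\{2,6\}$ and $\{4\}$. The invertible object $7$ is conjugate to the unit, but there is no Ising subcategory. So the number of orbits matters in Proposition \ref{ising}.
\end{example}

\section{Generalities}\label{sec:gen}

\subsection{Galois-closed subcategories}

\begin{theorem}[{\cite[Theorem 4.1.6]{PSYZ}}]\label{closed}
A fusion subcategory $\cD\subset\cC$ is closed under the Galois action if and only if $\cE=C_\cC(\cD)$ is integral.
\end{theorem}

\begin{proof}
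By \eqref{eq:member}, $\hat\sigma$ preserves $\cO(\cD)$ if and only if $\sigma$ fixes $d_X$ for all $X\in\cO(\cE)$. So we must show that $\dim$ is rational on $\cE$ if and only if $\FPdim$ is.

By \eqref{eq:member} and the orthogonality of the characters of the Grothendieck ring of $\cE$, the sum $\sum_{X\in\cO(\cE)}d_X\overline{\varphi_Y(X)}$ equals $\dim(\cE)$ for $Y\in\cO(\cD)$ and vanishes otherwise. The Verlinde formula and \eqref{eq:norm} now give
\[
\delta:=\sum_{X\in\cO(\cE)}N_{F,F^*}^X\,d_X
=\dim(\cE)\sum_{Y\in\cO(\cD)}|S_{F,Y}|^2
=\dim(\cE)\,\frac{\FPdim(\cD)}{\FPdim(\cC)}
=\frac{\dim(\cE)}{\FPdim(\cE)}.
\]
Thus $\delta$ is an algebraic integer, and $0<\delta\leq1$ by \eqref{eq:ineq}. If $\dim$ is rational on $\cE$, then $\delta$ is rational, so $\delta=1$. If $\FPdim$ is rational on $\cE$, then every conjugate of $\delta$ lies in $(0,1]$ by \eqref{eq:ineq}, so again $\delta=1$. Finally, by \eqref{eq:ineq}, $\delta=1$ forces $d_X=\pm\FPdim(X)$ for all $X\in\cO(\cE)$.
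\end{proof}

The integrality of $\dim(\cE)/\FPdim(\cE)$ goes back to \cite[Proposition 8.22]{ENO}. The proof there, which \cite{PSYZ} invokes, realizes this number in the Drinfeld center of $\cE$. Above it is simply the dimension of the part of $F\otimes F^*$ that lies in $\cE$.

\subsection{Pseudoinvertible objects}

A simple object $X$ is \emph{pseudoinvertible} if $d_X=\pm1$. The next result is not needed in Section \ref{sec:two}.

\begin{theorem}[{\cite[Theorem 4.2.3]{PSYZ}}]\label{pseudo}
Each Galois orbit of $\cC$ has a pseudoinvertible member if and only if $\cC\simeq\cC_\pt\boxtimes\cT$ with $\cT$ transitive.
\end{theorem}

\begin{proof}
In such a product, every simple object is conjugate to some $g\boxtimes\one$. Conversely, suppose that each orbit has a pseudoinvertible member, and write $F=\hat\sigma(X)$ with $d_X=\pm1$. Then \eqref{eq:norm} gives $\sigma(\dim(\cC))=\FPdim(\cC)$. So equality holds in \eqref{eq:ineq} for this $\sigma$ and all simple objects, and pseudoinvertible objects are invertible.

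Let $\cT=C_\cC(\cC_\pt)$. The centralizer of the pointed category $\cT\cap\cC_\pt$ is Galois closed by Theorem \ref{closed} and contains $\cC_\pt$. It is therefore all of $\cC$. Hence $\cT\cap\cC_\pt$ is trivial and $\cC\simeq\cC_\pt\boxtimes\cT$. Since $\cT$ is Galois closed and $\one$ is its only invertible object, $\cT$ is transitive.
\end{proof}

\section{Two orbits}\label{sec:two}

\subsection{Two lemmas on $\SL(2)$}

All representations here are complex and finite-dimensional. The first lemma deals with the odd primes and the second with the prime $2$.

\begin{lemma}\label{odd}
Let $m$ be odd. Suppose the eigenvalues of $\ft$ in a nonzero representation of $\SL(2,\ZZ/m\ZZ)$ lie in one square orbit. Then they have square-free order, and the representation is a multiple of an irreducible one in which $\ft$ has no repeated eigenvalue.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may take $m=p^k$. Suppose $k\geq2$. The kernel of reduction modulo $p^{k-1}$ is the abelian group of matrices $I+p^{k-1}A$ with $A\in\mathfrak{sl}_2(\FF_p)$. On a common eigenvector it acts by $\zeta_p^{\lambda(A)}$ for some linear form $\lambda$. For $(x,y)\neq(0,0)$ in $\FF_p^2$, the matrix
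\[
A(x,y)=\begin{bmatrix}-xy&x^2\\-y^2&xy\end{bmatrix}
\]
gives a conjugate of $\ft^{p^{k-1}}$. So the values of the binary quadratic form $\lambda(A(x,y))$ at nonzero vectors lie in a single set $c\,(\FF_p^\times)^2$, with $c\in\FF_p$. An anisotropic binary form over $\FF_p$ takes every nonzero value, so $c=0$. The matrices $A(x,y)$ span $\mathfrak{sl}_2(\FF_p)$, so $\lambda=0$. Thus the kernel acts trivially, and by induction we may take $k=1$.

The character table of $\SL(2,\FF_p)$ \cite[Section 5.2]{FH} shows that exactly three irreducible representations have their $\ft$-eigenvalues in one square orbit: the trivial one and two of dimension $(p-1)/2$. Their eigenvalues are, respectively, $1$, the $\zeta_p^j$ with $j$ a quadratic residue, and the $\zeta_p^j$ with $j$ a nonresidue. Each eigenvalue occurs once. The square orbit therefore determines the irreducible constituent.
\end{proof}

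\begin{lemma}\label{two}
Let $M\neq0$ be a subspace of a representation of $\SL(2,\ZZ_2)$ which factors through some $\SL(2,\ZZ/2^k\ZZ)$. Suppose that $-I$ acts on $M$ as a scalar, and that $M$ is a direct sum of lines in two ways:
\begin{itemize}
\item[(i)] eigenlines of $u(1)$, permuted transitively by the $h(a)$, $a\in\ZZ_2^\times$;
\item[(ii)] eigenlines of $\ell(2)$, permuted transitively by the $h(a)$, $a\in\ZZ_2^\times$.
\end{itemize}
Then $\dim M=1$.
\end{lemma}

\begin{proof}
Let $r=\dim M$. Since $\ZZ_2^\times=\{\pm1\}\times(1+4\ZZ_2)$, the procyclic group $1+4\ZZ_2$ is transitive on each family of lines. So $r$ is a power of $2$, and the stabilizer in $1+4\ZZ_2$ of any line in either family is $1+4r\ZZ_2$.

In particular $h(1+4r)$ fixes the lines (i), so it commutes with $u(1)$ on $M$. As $(1+4r)^2-1$ is $8r$ times a unit, $u(8r)$ acts trivially on $M$. Every $a\in\ZZ_2^\times$ has $a^2\equiv1\pmod8$, so $u(r)$ commutes with every $h(a)$ on $M$. By transitivity in (i), $u(r)$ is a scalar on $M$.

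Put $c=1+2r$. Then
\[
u(r)\,\ell(2)=\begin{bmatrix}c&r\\2&1\end{bmatrix}=\ell(2/c)\,h(c)\,u(r/c).
\]
On $M$, the matrix $u(r/c)$ acts as a power of $u(r)$, and $\ell(2/c)$ acts as a power of $\ell(2)$. Hence $h(c)$ acts as a scalar times a power of $\ell(2)$, and so it fixes the lines (ii). If $r\geq2$, this is impossible, because $c$ lies in $1+4\ZZ_2$ but not in $1+4r\ZZ_2$.
\end{proof}

\subsection{Twists of $2$-power order}

Let $J$ be the set of simple objects of $\cC$ whose twist has $2$-power order, and let $W$ be the span of the $e_X$ with $X\in J$. This is the eigenspace of $T_o$ containing $e_\one$, so it is stable under $\rho_2$.

\begin{lemma}\label{block}
Suppose the eigenvalues of $T_o$ lie in one square orbit. Then:
\begin{itemize}
\item[(a)] as a representation of $\SL(2,\ZZ_2)$, $V$ is a multiple of $W$;
\item[(b)] the matrix $(S_{X,Y})_{X,Y\in J}$ is a scalar multiple of a unitary matrix;
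\item[(c)] if $X,Y\in J$ are Galois conjugate, then $H_ae_X=\pm e_Y$ for some $a\in\ZZ_2^\times$;
\item[(d)] $\rho_2(-I)$ is a scalar on the span of the $e_X$ with $X\in\cO_\one$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{odd}, $V\cong\pi\otimes U$, where $\rho_o$ acts irreducibly on $\pi$, $\rho_2$ acts on $U$, and $W=\CC v\otimes U$ for some $v\in\pi$. This gives (a).

Let $P$ be the orthogonal projection onto $W$, which is a spectral projection of $T_o$. It acts on the factor $\pi$ with rank one, so $P\rho_o(x)|_W$ is a scalar for every $x$. Hence $PS|_W$ is a multiple of $S_2|_W$, which is (b). For (c), Theorem \ref{dln} gives $\rho_o(h(b))H_ae_X=\pm e_Y$ for some $a$ and $b$. Applying $P$ shows that $e_Y$ is a multiple of $H_ae_X$. For (d), $\rho_o(-I)$ is a scalar by Schur's lemma, and $\rho(-I)=S^2$ fixes $e_X$ for all $X\in\cO_\one$.
\end{proof}

\begin{proposition}\label{trans}
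The conductor $n$ of a transitive modular tensor category is prime to $6$. If $\hat\sigma_a(\one)=\one$, then $a\equiv\pm1$ modulo each prime divisor of $n$.
\end{proposition}

\begin{proof}
Every $T_X$ has the form $T_\one^{a^2}$, so Lemma \ref{block} applies. By parts (c) and (d), the lines $\CC e_X$ and $\CC S_2e_X$, $X\in J$, satisfy the hypotheses of Lemma \ref{two} with $M=W$. So $\dim W=1$. By part (a), $T_2$ is a scalar, and $n$ is odd.

Every twist has the form $T_\one^{a^2-1}$. The order of $T_\one$ is not divisible by $9$, by Lemma \ref{odd}, so $3\nmid n$. Finally, a prime $p\mid n$ divides the order of $T_\one$. If $\hat\sigma_a(\one)=\one$, then $T_\one^{a^2}=T_\one$, and so $a^2\equiv1\pmod p$.
\end{proof}

\subsection{The pointed subcategory}

\begin{lemma}\label{prime}
Suppose $\cC$ has two Galois orbits and $\cC_\pt$ is nontrivial. Then $\dim(\cC_\pt)$ is prime and $\cO_\one=\cO(C_\cC(\cC_\pt))$. Moreover, either $\cC\simeq\cC_\pt\boxtimes\cT$ with $\cT$ transitive, or $\cO(\cC_\pt)=\{\one,g\}$ with $g\in\cO_\one$.
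\end{lemma}

\begin{proof}
If $\cP\subset\cC_\pt$ is a nontrivial fusion subcategory, then $C_\cC(\cP)$ is proper and Galois closed, so $\cO(C_\cC(\cP))=\cO_\one$. A subcategory is determined by its centralizer, so $\cP=\cC_\pt$. Hence the group of invertible objects has prime order. If it meets $\cO_\one$ only in $\one$, then $\cC\simeq\cC_\pt\boxtimes C_\cC(\cC_\pt)$, and the second factor is transitive. Otherwise it lies in $\cO_\one$. Its elements are then self-dual, so it has order $2$.
\end{proof}

\subsection{The Ising factor}

\begin{proposition}\label{ising}
In the second case of Lemma \ref{prime}, $\cC\simeq\cI\boxtimes\cT$ with $\cI$ an Ising category and $\cT$ transitive.
\end{proposition}

\begin{proof}
The sign $\epsilon$ of \eqref{eq:eps} is $1$ on $\cO_\one$ and $-1$ on the other orbit. In particular $\epsilon(g)=1$, so $\theta_g=\pm1$ and tensoring with $g$ preserves both orbits. Define commuting involutions of $V$ by
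\[
Ze_X=\epsilon(X)e_X,\qquad Le_X=d_g\,e_{g\otimes X}.
\]
From \eqref{eq:eps} we get $S_{g\otimes X,Y}=d_g\epsilon(Y)S_{X,Y}$. So $SL=ZS$, and transposing gives $LS=SZ$. That is, conjugation by $S$ exchanges $L$ and $Z$. Also by \eqref{eq:eps}, $T^2$ commutes with both $L$ and $Z$.

\medskip
\emph{Step 1: the odd part.}
The matrix $T_o$ is a power of $T^2$, so $T_o$ and $ST_oS^{-1}$ commute with $L$ and $Z$. These two matrices generate the image of $\rho_o$. Hence conjugation by $S_2=SS_o^{-1}$ also exchanges $L$ and $Z$, and $S_2$ exchanges the subspaces
\[
V^+=\{v:Zv=v,\ Lv=-v\},\qquad V^-=\{v:Zv=-v,\ Lv=v\}.
\]
They are stable under $T_o$, and they are nonzero because $e_\one-Le_\one\in V^+$. Since $S_2$ commutes with $T_o$, some eigenvalue of $T_o$ occurs in both, and therefore on both Galois orbits. By Theorem \ref{dln}, all eigenvalues of $T_o$ lie in one square orbit. Thus Lemma \ref{block} applies.

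\medskip
\emph{Step 2: the $2$-part.}
The spaces $W^\pm=W\cap V^\pm$ are nonzero and are exchanged by $S_2$. The vectors $e_X\mp Le_X$, for $X\in J$ with $\epsilon(X)=\pm1$, span $W^\pm$. Each $H_a$ commutes with $Z$. Since $SH_aS^{-1}=H_{a^{-1}}$, it also commutes with $L$. By Lemma \ref{block}(c), the $H_a$ permute the spanning vectors of $W^\pm$ transitively up to sign, so none of these vectors is zero. Thus $W^\pm$ is a direct sum of lines permuted transitively by the $H_a$, with one line for each set $\{X,g\otimes X\}\subset J$ with $\epsilon(X)=\pm1$.

Let $(M,M')$ be $(W^+,W^-)$ if $\theta_g=1$, and $(W^-,W^+)$ if $\theta_g=-1$. By \eqref{eq:eps}, the lines of $M$ are eigenlines of $T_2$, and those of $M'$ are eigenlines of $T_2^2$. Applying $S_2$ to the lines of $M'$ decomposes $M$ into eigenlines of $\rho_2(\ell(2))$, again permuted transitively. By Lemma \ref{block}(d), $\rho_2(-I)$ is a scalar on $W^+$, hence also on $W^-=S_2W^+$. Lemma \ref{two} now gives $\dim W^+=\dim W^-=1$. In other words,
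\[
J=\{\one,g\}\cup\{Y,g\otimes Y\}\quad\text{for some $Y$ with }\epsilon(Y)=-1.
\]

\medskip
\emph{Step 3: the object $Y$.}
Let $k\in\{1,2\}$ be the size of $\{Y,g\otimes Y\}$. The rows $\one$ and $g$ of the matrix in Lemma \ref{block}(b) are orthogonal, so
\[
0=\sum_{X\in J}\epsilon(X)d_X^2=2-k\,d_Y^2.
\]
If $\hat\sigma(\one)=g$, then $\sigma(d_Y)=\varphi_g(Y)=-d_Y$. So $d_Y$ is irrational, and $k=1$. Thus $g\otimes Y\cong Y$ and $d_Y^2=2$, and comparing dimensions gives $d_g=1$.

Now $\epsilon(F)=\varphi_F(g)=1$, so $F\in\cO_\one$. This says that $\FPdim$ is a Galois conjugate of $\dim$, and so $\FPdim(Y)^2=2$. The object $Y^*$ lies in $J\setminus\cO_\one$, so $Y^*\cong Y$. As $Y\otimes Y$ contains both $\one$ and $g$, it equals $\one\oplus g$. Hence $\one,g,Y$ span an Ising subcategory $\cI$.

Since $g$ and $Y$ do not centralize each other, $\cI\cap C_\cC(\cI)$ is trivial. Therefore $\cC\simeq\cI\boxtimes\cT$ with $\cT=C_\cC(\cI)$. The factor $\cI$ already has two orbits, so $\cT$ has only one.
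\end{proof}

\begin{theorem}[{\cite[Corollary 5.2.5]{PSYZ}}]\label{main}
For a modular tensor category $\cC$, the following are equivalent.
\begin{itemize}
\item[(1)] $\cC$ has exactly two Galois orbits and $\cC_\pt$ is nontrivial.
\item[(2)] $\cC\simeq\cD\boxtimes\cT$ as modular tensor categories, where $\cT$ is transitive, and $\cD$ is an Ising category or a pointed category whose dimension is a prime not dividing the conductor of $\cT$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (1). Lemma \ref{prime} and Proposition \ref{ising} give $\cC\simeq\cD\boxtimes\cT$ with $\cT$ transitive and $\cD$ either Ising or pointed of prime dimension $p$. It remains to compare $p$ with the conductor $n$ of $\cT$.

In any product $\cD\boxtimes\cT$ with $\cT$ transitive, every orbit contains an object $X\boxtimes\one$. So the orbits correspond to the orbits on $\cO(\cD)$ of the stabilizer $\Gamma\subset\Gal(\overline{\QQ}/\QQ)$ of the unit of $\cT$. Suppose $p\mid n$. By Proposition \ref{trans}, $p\geq5$ and every $\sigma_a\in\Gamma$ has $a\equiv\pm1\pmod p$. By Example \ref{ex:pt}, $\Gamma$ then has at least $(p+1)/2\geq3$ orbits on $\cO(\cD)$, a contradiction. This proves (2).

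Assume (2), so that $\cC_\pt$ is nontrivial. The characters of $\cD$ take values in $\QQ(\zeta_q)$, where $q=p$ or $q=8$. In both cases $q$ is prime to $n$, by hypothesis or by Proposition \ref{trans}. The group $\Gamma$ contains $\Gal(\overline{\QQ}/\QQ(\zeta_n))$, so it surjects onto $\Gal(\QQ(\zeta_q)/\QQ)$. By Examples \ref{ex:pt} and \ref{ex:ising}, it has exactly two orbits on $\cO(\cD)$. This proves (1).
\end{proof}

\end{document}
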